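\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[$\Q$-smoothings of $\Q$-Fano 3-folds]
{On $\Q$-smoothings of $\Q$-Fano threefolds of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D15, 14J45; Secondary 14B07}
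\keywords{$\Q$-Fano 3-folds, $\Q$-smoothings, terminal singularities}

\begin{abstract}
Alt{\i}nok, Brown and Reid conjectured that a $\Q$-Fano 3-fold $X$ with terminal singularities deforms to one with only quotient singularities. For Picard number one, we prove this when $(-K_X)^3\ge 1/6$ or $h^0(X,-2K_X)\ge 2$, and also when $|{-}K_X|$ is empty, apart from six baskets. No condition is imposed on the type of the terminal singularities or on the singularities of anticanonical divisors. For arbitrary Picard number, we prove the conjecture when $|{-}4K_X|$ restricts to a linear system of positive dimension on every prime divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\C$, except for a reduction modulo a prime in Section \ref{sec:frob}.

\subsection{Background and our results}

\begin{defn}
A {\it $\Q$-Fano $3$-fold} is a projective $3$-fold $X$ with terminal singularities and ample anticanonical divisor. A member of $|{-}K_X|$ is an {\it elephant}. A {\it $\Q$-smoothing} of $X$ is a proper flat family over a disc whose central fibre is $X$ and whose other fibres have only isolated quotient singularities.
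\end{defn}

We study the following conjecture of Alt{\i}nok--Brown--Reid \cite[4.8.3]{ABR}.

\begin{conj}\label{conj}
Every $\Q$-Fano $3$-fold has a $\Q$-smoothing.
\end{conj}

The Gorenstein case is due to Namikawa \cite{Na}, and further cases to Minagawa \cite{Mi} and Takagi \cite{Ta}. Sano \cite{S1} showed that deformations of a $\Q$-Fano $3$-fold are unobstructed, and he proved the conjecture when all singularities are ordinary. In \cite[Theorem 1.1]{S2} he showed that every $\Q$-Fano $3$-fold has a small deformation whose singularities are quotient singularities and {\it $A_{1,2}/4$-singularities}
\[
0\in (xy+u^2+z^3=0)/\Z_4\subset \C^4_{x,y,u,z}/\Z_4(1,1,3,2).
\]
The coboundary map on which these proofs rest is zero at an $A_{1,2}/4$-singularity. Sano removed such points when $X$ has an elephant with isolated singularities \cite[Theorem 1.3]{S3}. However, elephants may be non-normal or may not exist.

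Our main theorem replaces the assumptions on singularities by numerical ones. Put $P_m:=h^0(X,-mK_X)$. In Reid's basket of $X$, we write $(b,r)$ for a point of type $\frac1r(1,-1,b)$ with $0<b\le r/2$.

\begin{thm}\label{main}
Let $X$ be a $\Q$-Fano $3$-fold which has Picard number one or has a reduced and irreducible elephant. Then $X$ has a $\Q$-smoothing, except possibly in the following cases.
\begin{enumerate}
\item[(a)] $P_1=P_2=1$, $P_3\le 2$, $P_4\le P_3+1$ and $(-K_X)^3\le 23/140$.
\item[(b)] $P_1=P_3=0$ and the basket of $X$ is one of the following six.
\end{enumerate}
\[
\begin{array}{l|c|c}
\text{basket} & (-K_X)^3 & P_2\\ \hline
2\times(1,2),\ 3\times(2,5),\ (1,3),\ (1,4) & 1/60 & 0\\
5\times(1,2),\ 2\times(1,3),\ (2,7),\ (1,4) & 1/84 & 0\\
5\times(1,2),\ (1,3),\ (3,10),\ (1,4) & 1/60 & 0\\
4\times(1,2),\ (2,5),\ 2\times(1,3),\ 2\times(1,4) & 1/30 & 0\\
9\times(1,2),\ (1,4),\ (1,5) & 1/20 & 1\\
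9\times(1,2),\ (1,4),\ (1,6) & 1/12 & 1
\end{array}
\]
\end{thm}

We do not assume that $X$ is $\Q$-factorial. The following is an immediate consequence.

\begin{cor}
A $\Q$-Fano $3$-fold $X$ of Picard number one has a $\Q$-smoothing if $(-K_X)^3\ge 1/6$ or if $h^0(X,-2K_X)\ge 2$.
\end{cor}

For arbitrary Picard number we obtain the following result.

\begin{thm}\label{anyrank}
Let $X$ be a $\Q$-Fano $3$-fold with no $\Q$-smoothing. Then there is a prime divisor $D\subset X$ which is contained in every elephant and satisfies
\[
h^0(X,-mK_X)-h^0(X,-mK_X-D)\le 1\qquad (m=2,3,4).
\]
\end{thm}

\begin{rem}
We do not settle Conjecture \ref{conj} in full. Our arguments leave open the cases (a) and (b), and the $3$-folds of higher Picard number which contain a divisor as in Theorem \ref{anyrank} and have no reduced and irreducible elephant. We do not claim that any of these cases contains a counterexample. The invariants in (a) do occur, for instance on $X_{30}\subset\mathbb{P}(1,4,5,6,15)$.
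\end{rem}

\subsection{Outline of the proofs}

We may assume that $X$ has an $A_{1,2}/4$-point $p$ and that every first order deformation of $X$ is locally trivial. Duality then gives a class $\xi\in H^1(U,\Omega^1_U\otimes\omega_U)$ on the smooth part $U$ which is locally non-zero only at $p$. Give $x,y,u,z$ the weights $3,3,3,2$. We show that $\xi$ restricts the expansions at $p$ of the sections of $-mK_X$ in two ways.

First, all sections of weight greater than $m$ vanish on one prime divisor $D$ (Section \ref{sec:large}). Here we use a logarithmic Akizuki--Nakano vanishing theorem. Since $\xi$ lies in a first cohomology group, base curves cause no difficulty.

Second, for even $m\ge4$, the monomials $z^{m/2}$ and $z^{m/2-2}$ cannot both be leading terms of sections (Section \ref{sec:frob}). We reduce modulo a prime and pair $\xi$ with the Deligne--Illusie obstruction to lifting Frobenius \cite{DI}. Two such sections would give a class with exactly one non-zero residue. The local ingredients are familiar from the work of Fedder \cite{Fe} and Zdanowicz \cite{Zd}. Positive characteristic was applied to deformations of Fano $3$-folds in a different way by Sato--Takagi \cite{ST}.

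Hence the systems $|{-}mK_X|$ are very small on $D$ for small $m$. In Section \ref{sec:rr} we compare this with the Riemann--Roch formula. The superadditivity used there goes back to Alexeev \cite{Al} (see also \cite{CJ}, \cite{JL}), and the numerical invariants of baskets are those of Chen--Chen \cite{CC}.

\section{The obstruction class of an $A_{1,2}/4$-singularity}

\subsection{Local description}\label{sec:local}

Put $S:=\C[x,y,u,z]$, $f:=xy+u^2+z^3$, $V:=\Spec S/(f)$ and $V':=V\setminus\{0\}$. We give $x,y,u,z$ the {\it characters} $1,1,3,2\in\Z_4$ and the {\it weights} $3,3,3,2$. Then $f$ has character $2$ and weight $6$. The generator $\omega:=dy\wedge du\wedge dz/y$ of $\omega_V$ has character $1$.

The semi-universal deformation of $V/\Z_4$ is $(f+tz=0)/\Z_4$. For $t\ne0$ its fibre has exactly two singular points, of types $\frac14(1,1,3)$ and $\frac12(1,1,1)$. Thus an $A_{1,2}/4$-point contributes $(1,2)$ and $(1,4)$ to the basket. Since $u^2+z^3$ is analytically irreducible, the germ $(V,0)$ is factorial. So the local class group of $V/\Z_4$ is $\Z_4$, generated by the canonical class.

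The module $H^4_0(S)$ has a basis formed by the Laurent monomials all of whose exponents are negative. We identify $H^2(V',\cO_{V'})=H^3_0(\cO_V)$ with the submodule killed by $f$. Let $\partial\colon H^1(V',\Omega^1_{V'})\to H^2(V',\cO_{V'})$ be the coboundary map of the sequence
\begin{equation}\label{conormal}
0\to\cO_{V'}\xrightarrow{df}\Omega^1_{\C^4}|_{V'}\to\Omega^1_{V'}\to0.
\end{equation}

\begin{lem}\label{localclass}
The space $H^1(V',\Omega^1_{V'}\otimes\omega_{V'})^{\Z_4}$ is spanned by one element $\xi_0\otimes\omega$, where $\xi_0$ has weight $-1$ and $\partial\xi_0=[1/xyuz^2]$.
\end{lem}

\begin{proof}
We have $H^1(V',\cO_{V'})=0$. So $\partial$ is an isomorphism onto the submodule killed by the Jacobian ideal $(x,y,u,z^2)$. This submodule is spanned by $[1/xyuz]$ and $[1/xyuz^2]$. The two identifications together shift weights and characters by those of $f^2$. Hence the corresponding classes in $H^1(V',\Omega^1_{V'})$ have weights $1,-1$ and characters $1,3$. Only the second becomes invariant after tensoring with $\omega$.
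\end{proof}

Let $p\in X$ be an $A_{1,2}/4$-point. By Artin approximation, $(X,p)$ and $(V/\Z_4,0)$ have a common affine \'etale neighborhood $(N,o)$. We may assume that $o$ is the only singular point of $N$. Put $N':=N\setminus\{o\}$ and $\tilde N:=N\times_{V/\Z_4}V$.

A section of $-mK_X$ is written near $p$ as $g\,\omega^{-m}$, where $g$ is a function on $\tilde N$ of character $m$. We denote the section and the function by the same letter. The {\it weight} $\wt g$ is the least weight of a non-zero homogeneous part of $g$ in $\hat\cO_{V,0}$. Every Weil divisor $G$ is locally a multiple of $K_X$, so the weight of a section of $\cO_X(G)$ is defined in the same way.

\subsection{Reduction to a general deformation}

We consider the following condition on a $\Q$-Fano $3$-fold.
\begin{itemize}
\item[$(*)$] The singularities are quotient singularities and $A_{1,2}/4$-singularities, at least one of the latter occurs, and every first order deformation is locally trivial.
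\end{itemize}
Such a $3$-fold is $\Q$-factorial.

\begin{lem}\label{reduction}
Let $X$ be a $\Q$-Fano $3$-fold with no $\Q$-smoothing. Then its Kuranishi family has fibres satisfying $(*)$ arbitrarily close to $X$. They have the same Picard number, degree, basket and numbers $P_m$ as $X$.
\end{lem}

\begin{proof}
Let $\mathcal X\to T$ be a small connected representative of the Kuranishi family. The base is smooth by \cite[Theorem 1.7]{S1}, and we may assume that the family is versal at every point. The non-quotient points of the fibres are the images of the singular points of their local index one covers. So the fibres with such a point form a closed analytic subset of $T$. This subset is $T$ itself, since otherwise a general disc through the origin would give a $\Q$-smoothing.

By \cite[Theorem 1.1]{S2}, some fibres have only quotient and $A_{1,2}/4$-singularities. Choose one of them, $X_t$, with the least number of $A_{1,2}/4$-points. Suppose that a first order deformation of $X_t$ is non-trivial at one of these points. It extends to a deformation over a disc, and by Section \ref{sec:local} this lowers the number of $A_{1,2}/4$-points, which is impossible. Isolated quotient singularities of dimension $3$ are rigid \cite{Sch}. Hence $X_t$ satisfies $(*)$.

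The degree and the basket are deformation invariants. So are the $P_m$, by the Kawamata--Viehweg vanishing theorem. The Picard number of a $\Q$-Fano $3$-fold is its second Betti number. This is constant because the local nearby fibres at the singular points are finite quotients of bouquets of $3$-spheres.
\end{proof}

\begin{prop}\label{xi}
Let $X$ satisfy $(*)$, let $U$ be its smooth part and let $p$ be an $A_{1,2}/4$-point. Then there is a class $\xi\in H^1(U,\Omega^1_U\otimes\omega_U)$ which restricts to $\xi_0\otimes\omega\neq0$ on $N'$ and to zero on a punctured Zariski neighborhood of every other singular point.
\end{prop}

\begin{proof}
Let $\Theta_X$ be the tangent sheaf, and consider the exact sequence
\[
H^1(U,\Theta_U)\to\bigoplus_{q\notin U}H^2_q(\Theta_X)\to H^2(X,\Theta_X).
\]
Since $X$ has depth $3$ at each $q$, the first map is the restriction of first order deformations of $X$ to the singular points (\cite{Sch}, \cite[Section 3.3]{S1}). It is zero by $(*)$, so the second map is injective. By Serre duality and local duality, the map
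\[
\Ext^1(\Theta_X,\omega_X)\to\bigoplus_{q\notin U}\underline{\Ext}^1(\Theta_X,\omega_X)_q
\]
is surjective. The summand at $p$ is one-dimensional. Thus there is an extension of $\Theta_X$ by $\omega_X$ which splits locally everywhere except at $p$. Let $\xi$ be the class of its restriction to $U$. All three sheaves in the extension are reflexive, so it does not split on $N'$. By \'etale excision and Lemma \ref{localclass}, a scalar multiple of $\xi$ has the required properties.
\end{proof}

In Sections \ref{sec:large} and \ref{sec:residue} we fix $X,U,p$ and $\xi$ as in Proposition \ref{xi}.

\section{Pluri-anticanonical sections of large weight}\label{sec:large}

We use the following vanishing theorem. It is the Serre dual of the case $G=D$, $i=j=2$ of the main theorem of \cite{AMPW}.

\begin{thm}\label{AN}
Let $Y$ be a smooth projective $3$-fold, $\Gamma$ a simple normal crossing divisor and $H$ an ample $\Q$-divisor whose fractional part is supported on $\Gamma$. Then $H^1(Y,\Omega^1_Y(\log\Gamma)(-\lceil H\rceil))=0$.
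\end{thm}

\begin{prop}\label{fixed}
There is a prime divisor $D\subset X$ with the following property. If $G\sim_\Q-\beta K_X$ is a Weil divisor with $\beta>0$, then every section of $\cO_X(G)$ of weight greater than $\beta$ vanishes on $D$.
\end{prop}

\begin{proof}
Suppose not. Then finitely many such sections have no common divisorial component. Their powers of a common, sufficiently divisible degree $m$ span a non-zero subspace $W\subset H^0(X,-mK_X)$. It has no fixed divisor, and its elements have weight at least $m+1$.

The ideal $(x^4,y^4,u^4,z^6)$ on $N$ comes from an $\mathfrak m_p$-primary ideal $\mathfrak a\subset\cO_X$. Take a projective resolution $\mu\colon Y\to X$ which makes $\mathfrak a$ invertible, resolves $|W|$ and has a simple normal crossing exceptional divisor $\Gamma$. Write $\mu^*|W|=|M|+F$, where $|M|$ is free and $F$ is an effective exceptional $\Q$-divisor. Let $F'$ be an effective exceptional divisor such that $-F'$ is $\mu$-ample. For a small rational number $\epsilon>0$, the divisor
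\[
H:=-\mu^*K_X-\frac{F}{m+1}-\epsilon F'\equiv\frac{-\mu^*K_X+M}{m+1}-\epsilon F'
\]
is ample. So Theorem \ref{AN} gives $H^1(Y,\mathcal F)=0$ for
\[
\mathcal F:=\Omega^1_Y(\log\Gamma)\Big(\Big\lfloor\mu^*K_X+\frac{F}{m+1}+\epsilon F'\Big\rfloor\Big).
\]
The pull-back of $\xi$ defines a class $\xi'\in H^1(\mu^{-1}(U),\mathcal F)$.

\begin{claim}
The class $\xi'$ extends to $Y$.
\end{claim}

\begin{proof}[Proof of Claim]
The obstruction lies in $\bigoplus_{q\notin U}H^2_{\mu^{-1}(q)}(Y,\mathcal F)$. By excision, it is enough to extend $\xi'$ over an \'etale neighborhood of each $q$. For $q\ne p$ the class is locally zero. It remains to extend it to $Y_N:=Y\times_XN$.

Write $x_1,\dots,x_4$ for $x,y,u,z$. Represent $\xi_0$ by a \v Cech cocycle $(\xi_{ij})$ of weight $-1$ and character $3$ for the covering of $V'$ by the sets $(x_i\ne0)$. Each $\xi_{ij}$ is a linear combination of forms $L\,d\log x_n$. Here $L$ is a Laurent monomial of weight $-1$ and character $3$, in which only $x_i$ and $x_j$ can have negative exponents.

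Let $Y_i\subset Y_N$ be the open set on which the $i$-th generator of $\mathfrak a$ generates $\mathfrak a\cO_{Y_N}$. These sets cover $Y_N$, and over $N'$ they induce the above covering. So it suffices to show that $L\,d\log x_n\otimes\omega$ is a regular section of $\mathcal F$ along each prime divisor $E$ over $o$ which meets $Y_i\cap Y_j$.

Extend the valuation of $E$ to a valuation $\nu$ of the function field of $\tilde N$, and put $e:=\nu(\mathfrak a)/12$. Then $\nu(x_l)\ge e\wt x_l$ for all $l$, with equality for $l=i,j$. Hence $\nu(L)\ge-e$, and $\nu(g)\ge(m+1)e$ for $g\in W$. The second inequality says that $E$ has coefficient at least $e$ in $F/(m+1)$. Finally, $d\log x_n=\frac14d\log x_n^4$ is a logarithmic form along $E$, and $\omega^4$ generates $\cO_N(4K_N)$. This proves the claim.
\end{proof}

It follows that $\xi'=0$. So $\xi$ vanishes on $U\setminus\mu(\Gamma)$. The set $\mu(\Gamma)$ has codimension at least $2$, and $\Omega^1_U\otimes\omega_U$ is locally free on the smooth variety $U$. Therefore the restriction to $U\setminus\mu(\Gamma)$ is injective on $H^1$. We obtain $\xi=0$, a contradiction.
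\end{proof}

\section{Pluri-anticanonical sections of critical weight}\label{sec:frob}

\subsection{A residue in positive characteristic}\label{sec:residue}

\begin{prop}\label{critical}
Let $m\ge4$ be even. Then there is no pair of sections $g,g'\in H^0(X,-mK_X)$ whose homogeneous parts of least weight are $z^{m/2}$ and $z^{m/2-2}$ respectively.
\end{prop}

\begin{proof}
Suppose that $g$ and $g'$ exist.

\smallskip
\noindent{\it Step 1. Reduction.}
Choose a smooth finitely generated $\Z$-algebra $\Lambda\subset\C$ over which the following are defined: $X$, its singular points, $N$ with its two \'etale maps, $g$, $g'$, $\xi$, and the identities which express the leading terms of $g,g'$ and the local properties of $\xi$. We may assume that the geometric fibres of the model of $X$ are normal Cohen--Macaulay projective $3$-folds, smooth outside the given points.

By Dirichlet's theorem, there is a homomorphism $\Lambda\to k:=\bar{\mathbb F}_\ell$ for some prime $\ell>5$ with $\ell\equiv1\pmod m$. It lifts to $W_2(k)$ since $\Lambda$ is smooth. For the rest of the proof all objects are taken over $k$. The variety $U$ comes with a lifting to $W_2(k)$. On $\tilde N$ minus its singular point, this lifting agrees with the lifting of $V'$ defined by $f\in\Z[x,y,u,z]$.

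Let $\Fr$ be the absolute Frobenius morphism. It lifts locally on $U$, and the differences of the local liftings, divided by $\ell$, define a class
\[
\kappa\in H^1(U,\underline{\mathrm{Hom}}(\Fr^*\Omega^1_U,\cO_U))
\]
(see \cite[proof of Th\'eor\`eme 2.1]{DI}). This construction commutes with \'etale pull-back. Put
\[
h:=g^{(\ell-1)/m-1}g'\in H^0(U,\omega_U^{1-\ell}),\qquad
\gamma:=h\cdot(\kappa\cup\Fr^*\xi)\in H^2(U,\omega_U).
\]
The part of least weight of $h$ is $z^{(\ell-5)/2}$. Let $\gamma_q\in H^3_q(\omega_X)$ be the image of $\gamma$ at a singular point $q$. Then $\gamma_q=0$ for $q\ne p$.

\smallskip
\noindent{\it Step 2. Computation of $\gamma_p$.}
Consider the polynomial
\[
\delta:=\big((xy)^\ell+u^{2\ell}+z^{3\ell}-f^\ell\big)/\ell\in\Z[x,y,u,z].
\]
A local lifting of Frobenius on $V'$ has the form $x_n\mapsto x_n^\ell+\ell\lambda_n$. Define $\lambda\colon\Fr^*(\Omega^1_{\mathbb A^4}|_{V'})\to\cO_{V'}$ locally by $\Fr^*dx_n\mapsto\lambda_n$. Since the lifting respects the equation $f=0$, Taylor expansion gives $\lambda(\Fr^*df)=-\delta$. The differences of these maps $\lambda$ represent $\kappa$. Hence, up to sign, $\kappa$ is the push-out along $\delta\colon\cO_{V'}\to\cO_{V'}$ of the Frobenius pull-back of \eqref{conormal}. It follows that
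\[
\kappa\cup\Fr^*\xi_0=\pm\,\delta\cdot\Fr^*(\partial\xi_0).
\]
On $H^3_0(\cO_V)\subset H^4_0(S)$, Frobenius acts as $f^{\ell-1}$ times the Frobenius action of $H^4_0(S)$. By Lemma \ref{localclass}, the pull-back of $\gamma_p$ to $\tilde N$ is therefore
\begin{equation}\label{gammap}
\pm\Big[\frac{h\,\delta f^{\ell-1}}{(xyuz^2)^\ell}\Big]\,\omega.
\end{equation}

Every Laurent monomial in this fraction has weight at least
\[
(\ell-5)+6(2\ell-1)-13\ell=-11.
\]
The only basis element of $H^4_0(S)$ of weight at least $-11$ is $[1/xyuz]$. So \eqref{gammap} equals $\pm c\,[1/xyuz]\,\omega$, where $c$ is the coefficient of
\[
(xy)^{\ell-1}(u^2)^{(\ell-1)/2}(z^3)^{(\ell+1)/2}
\]
in $\delta f^{\ell-1}$. The three exponents are less than $\ell$, so only the term $-f^{2\ell-1}/\ell$ contributes. Thus
\[
c=-\frac{(2\ell-1)!}{\ell\,(\ell-1)!\,\big(\frac{\ell-1}2\big)!\,\big(\frac{\ell+1}2\big)!},
\]
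which is not divisible by $\ell$. Since $H^3_p(\omega_X)$ is the invariant part of $H^3_0(\omega_V)$, we conclude that $\gamma_p\ne0$ and $\mathfrak m_p\gamma_p=0$.

\smallskip
\noindent{\it Step 3. Conclusion.}
By the exact sequence
\[
H^2(U,\omega_U)\to\bigoplus_{q\notin U}H^3_q(\omega_X)\to H^3(X,\omega_X),
\]
the element $\gamma_p$ maps to zero in $H^3(X,\omega_X)$. The map $H^3_p(\omega_X)\to H^3(X,\omega_X)$ is dual to $H^0(X,\cO_X)\to\hat\cO_{X,p}$. Hence $\gamma_p$, regarded as a functional on $\hat\cO_{X,p}$, kills the constants. By Step 2 it also kills the maximal ideal and is non-zero. This is a contradiction.
\end{proof}

Let $D$ be as in Proposition \ref{fixed}. For a Weil divisor $G$, put
\[
d(G):=h^0(X,G)-h^0(X,G-D),\qquad d_m:=d(-mK_X).
\]

\begin{cor}\label{bounds}
We have $d_1=0$, $d_2,d_3,d_4\le1$ and $d_6\le4$. Moreover $d(G)\le1$ if $G\sim_\Q-\beta K_X$ with $\beta<3$.
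\end{cor}

\begin{proof}
The case $\beta\le0$ is clear. For $\beta>0$, Proposition \ref{fixed} shows that $d(G)$ is at most the rank of the map sending a section to its terms of weight at most $\beta$. The monomials of weight less than $3$ are $1$ and $z$, and their characters differ. This gives the last assertion. For $G=-mK_X$, the target of the map has the following basis.
\[
\begin{array}{c|c|c|c|c}
m=1&m=2&m=3&m=4&m=6\\ \hline
\emptyset&z&u&1,\ z^2&z,\ z^3,\ x^2,\ xy,\ y^2
\end{array}
\]
For $m=4$ and $m=6$ the map is not surjective, by Proposition \ref{critical}.
\end{proof}

\subsection{Proof of Theorem \ref{anyrank}}

\begin{proof}[Proof of Theorem \ref{anyrank}]
Let $\mathcal X\to T$ be the Kuranishi family. The sheaves $\omega_{\mathcal X/T}^{[-m]}$ are flat over $T$ and commute with base change, since deformations of a terminal singularity lift to the index one cover. Their higher cohomology on the fibres vanishes. So the spaces $H^0(X_t,-mK_{X_t})$ form vector bundles on $T$.

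By Lemma \ref{reduction} and Corollary \ref{bounds}, there are points $t_n\to0$ and subspaces $W_{m,n}\subset H^0(X_{t_n},-mK_{X_{t_n}})$, for $1\le m\le4$, whose common base locus contains a surface. Their codimension is $0$ for $m=1$ and at most $1$ for $m=2,3,4$. After passing to a subsequence, they converge in the Grassmann bundles to subspaces $W_m\subset H^0(X,-mK_X)$. The universal common base locus is proper over the fibre product of these bundles, so its fibre dimension is upper semicontinuous. Hence all the $W_m$ vanish on some prime divisor $D\subset X$.
\end{proof}

\section{A $\Q$-smoothing of a $\Q$-Fano $3$-fold of Picard number one}\label{sec:rr}

\subsection{Preliminaries on the Riemann--Roch formula}

Let $X$ be a $\Q$-Fano $3$-fold with basket $\cB$ and Gorenstein index $r_X$. Put $A:=-K_X$. By \cite{KMMT} and \cite[10.3]{Re} we have
\begin{equation}\label{24}
\sum_{(b,r)\in\cB}\Big(r-\frac1r\Big)\le24.
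\end{equation}

Let $G$ be a $\Q$-Cartier Weil divisor. At the singular point which gives rise to $Q=(b,r)\in\cB$, we have $G\sim iA$ for some $i$ \cite[Corollary 5.2]{Ka}. Let $\theta_Q(G)\in[0,1)$ be the fractional part of $ib/r$. Put
\[
\psi(G):=\chi(X,G)+\chi(X,-G)=\chi(X,G)-\chi(X,G-A).
\]
In particular $\psi(mA)=P_m-P_{m-1}$ for $m\ge1$. Adding Reid's formulas \cite[10.2]{Re} for $G$ and $-G$, we get
\begin{equation}\label{psi}
\psi(G)=2+\frac12A\cdot G^2-\frac12\sum_Qr\,\theta_Q(G)(1-\theta_Q(G)).
\end{equation}
With $\theta=\theta_Q(G)$ and $\theta'=\theta_Q(G')$, this gives
\begin{multline}\label{polar}
\psi(G+G')=\psi(G)+\psi(G')-2+A\cdot G\cdot G'\\
+\sum_Qr\min\{\theta\theta',(1-\theta)(1-\theta')\}.
\end{multline}

Let $\cB(G)$ be the collection of pairs $(b,r)$ with $b=r\min\{\theta,1-\theta\}$, one for each $Q$ such that $\theta=\theta_Q(G)\ne0$. Thus $\cB(A)=\cB$. Following \cite[Section 2]{CC}, we attach to a pair $(b,r)$ the non-negative integers
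\[
(n_2,n_3,n_4):=\begin{cases}
(3b-r,\ r-2b,\ 0)&\text{if } 1/3\le b/r\le1/2,\\
(0,\ 4b-r,\ r-3b)&\text{if } 1/4\le b/r\le1/3,\\
(0,\ 0,\ b)&\text{if } b/r\le1/4.
\end{cases}
\]
Their sum is $b$, and $r=2n_2+3n_3+4n_4$ if $b/r\ge1/4$. We use the same letters for the totals over $\cB(G)$, and we put $\sigma=\sigma(G):=n_2+n_3+n_4$. For $t\ge0$ we have
\[
\{t\}(1-\{t\})=t(1-t)+2\sum_{j\ge1}\max\{t-j,0\}.
\]
Hence \eqref{psi} yields
\begin{equation}\label{mult}
\begin{aligned}
A\cdot G^2&=2\psi(G)-4+\sigma-\textstyle\sum_{\cB(G)}b^2/r,\\
\psi(2G)&=4\psi(G)-6+\sigma,\\
\psi(3G)&=9\psi(G)-16+3\sigma-n_2,\\
\psi(4G)&=16\psi(G)-30+6\sigma-2n_2-n_3.
\end{aligned}
\end{equation}
We shall often use the inequality $\sum b^2/r\ge(\sum b)^2/\sum r$.

\subsection{The case of an elephant}

\begin{prop}\label{elephant}
Let $X$ be a $\Q$-Fano $3$-fold whose basket contains $(1,2)$ and $(1,4)$. Assume that $P_1=1$ and $P_m-P_{m-1}\le1$ for $m=2,3,4$. Then $X$ satisfies Theorem \ref{main}\,{\rm(a)}.
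\end{prop}

\begin{proof}
We apply \eqref{mult} to $G=A$. We have $\psi(A)=0$ and $\psi(mA)\in\{0,1\}$ for $m=2,3,4$. So $\sigma\in\{6,7\}$.

Suppose that $\sigma=7$. Then $\psi(3A)=5-n_2$ and $\psi(4A)=\psi(3A)+n_4$. Since $n_4\ge1$, we get $(n_2,n_3,n_4)=(5,1,1)$. The pairs other than $(1,4)$ then have $\sum b=6$ and $\sum r=13$. So $A^3\le3-\frac14-\frac{36}{13}<0$, which is absurd.

Thus $\sigma=6$ and $P_2=1$. It remains to bound $A^3$. From $\psi(3A)=2-n_2$ and $\psi(4A)=6-2n_2-n_3$, we see that either $n_2=1$ and $n_3\ge3$, or $n_2=2$ and $n_3\ge1$. Remove one $(1,2)$ and one $(1,4)$ from $\cB$, and call the rest $\cB'$. Then
\[
\sum_{\cB'}b=4,\qquad\sum_{\cB'}\Big(r-\frac1r\Big)\le\frac{75}4,\qquad
A^3=\frac54-s,\quad\text{where } s:=\sum_{\cB'}\frac{b^2}r.
\]
We show that $s\ge38/35$, which means $A^3\le23/140$.

Let $n_2=1$. If every pair in $\cB'$ has $b/r\ge1/4$, then $\sum_{\cB'}r\le13$ and $s\ge16/13$. Otherwise $\cB'=\{3\times(1,3),(1,r)\}$ with $r\le10$, and $s\ge11/10$.

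Let $n_2=2$. Exactly one pair in $\cB'$ has $b/r>1/3$, and it is of the form $(b,3b-1)$. If $b\ge3$, then $s\ge9/8$. If $b=2$, the remaining pairs have $\sum b=2$ and $\sum r\le14$, so $s\ge\frac45+\frac4{14}=\frac{38}{35}$. If $b=1$, then $n_3\ge1$ gives a pair $(b',r')\in\cB'$ with $1/4<b'/r'\le1/3$. There are three possibilities.
\begin{itemize}
\item If $b'=1$, the remaining pairs have $\sum b=2$ and $\sum r\le15$. So $s\ge\frac12+\frac13+\frac4{15}$.
\item If $b'=2$, then $r'=7$ and the remaining pair is $(1,r)$ with $r\le10$. So $s\ge\frac12+\frac47+\frac1{10}$.
\item If $b'=3$, then $s>\frac12+\frac34$.
\end{itemize}
In each of them $s\ge11/10>38/35$.
\end{proof}

\subsection{The remaining cases}

In this subsection $X$ satisfies $(*)$ and has Picard number one, and $D$ is as in Corollary \ref{bounds}. Define the degree of a Weil divisor by $G\sim_\Q(\deg G)A$, and put $\alpha:=\deg D$.

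The Kawamata--Viehweg vanishing theorem gives $\chi(G)=h^0(G)$ for $\deg G>-1$. Hence $\psi(G)=h^0(G)-h^0(G-A)$ if $\deg G>0$, and $\psi(\tau)=0$ for every non-zero torsion class $\tau$. If $G$ and $G'$ have positive degree, then \eqref{polar} gives $\psi(G+G')\ge\psi(G)+\psi(G')-1$, because $\psi$ takes integer values. We record two special cases:
\begin{align}
&P_1\ge h^0(G)+h^0(A-G)&&(0<\deg G<1),\label{small}\\
&d_m-d_{m-1}=\psi(mA)-\psi(mA-D)\ge\psi(D)-1&&(m>\alpha,\ m\ge2).\label{step}
\end{align}
Since $d_1=0$, the inequality \eqref{small} for $G=D$ shows that $\alpha\ge1$.

From now on we assume that $D\not\sim A$. Then $P_1=d_1=0$ and $\psi(A)=-1$. So \eqref{mult} for $G=A$ becomes
\begin{equation}\label{P}
P_2=\sigma-10,\qquad P_3=4P_2+5-n_2,\qquad P_4=2P_3+P_2+n_4-1.
\end{equation}

\begin{prop}\label{degone}
If $\alpha=1$, then $X$ satisfies Theorem \ref{main}\,{\rm(b)}.
\end{prop}

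\begin{proof}
The class $\tau:=A-D$ is a non-zero torsion class, and $\psi(D)=h^0(D)\ge1$. Apply \eqref{polar} to $A=D+\tau$. We find that $\psi(D)=1$ and that, at each $Q$, one of $\theta_Q(D)$ and $\theta_Q(\tau)$ is zero. So $\cB$ is the disjoint union of $\cB(D)$ and $\cB(\tau)$, and
\[
\psi(iD+j\tau)=\psi(iD)+\psi(j\tau)-2
\]
for all $i,j$. The equality in \eqref{step} now gives $d_m=\psi(mD)-1$ for $m\ge1$. Let $\sigma',n_2',n_3'$ be the invariants of $\cB(D)$. By \eqref{mult},
\[
d_2=\sigma'-3,\quad d_4=6\sigma'-15-2n_2'-n_3',\quad A^3=\sigma'-2-\sum_{\cB(D)}\frac{b^2}r.
\]
If $\sigma'=4$, then $d_4\le1$ forces $\cB(D)=\{4\times(1,2)\}$ and $A^3=0$. Hence $\sigma'=3$.

By \eqref{P} we have $\sigma(\tau)\ge7$, so $\psi(2\tau)=\sigma(\tau)-6>0$. Thus $2\tau\sim0$, $\sigma(\tau)=8$ and $\cB(\tau)=\{8\times(1,2)\}$. In particular $\tau$ is Cartier at the index $4$ point $p$, so both pairs coming from $p$ lie in $\cB(D)$. Therefore $\cB=\{9\times(1,2),(1,4),(1,r)\}$ and $A^3=\frac14-\frac1r$. By \eqref{24} and $A^3>0$, we have $r\in\{5,6\}$. Finally, \eqref{P} gives $P_2=1$ and $P_3=0$.
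\end{proof}

\begin{prop}\label{degbig}
If $\alpha>1$, then $X$ satisfies Theorem \ref{main}\,{\rm(b)}.
\end{prop}

\begin{proof}
By \eqref{small}, no effective divisor has degree in the interval $(0,1)$. By \eqref{psi}, the number $r_XA^3(\deg G)^2$ is an integer for every $G$. Hence
\begin{equation}\label{sqfree}
\text{all degrees are integers if $r_XA^3$ is square-free.}
\end{equation}

\begin{claim}
We have $P_4\le3$ and $P_2\le1$.
\end{claim}

\begin{proof}[Proof of Claim]
We can write
\[
P_4=d_4+d(4A-D)+d(4A-2D)+h^0(4A-3D).
\]
The first three terms are at most $1$ by Corollary \ref{bounds}. The last one is zero unless $4A\sim3D$. So $P_4\ge4$ would give $\alpha=4/3$ and $h^0(D)=h^0(4A-2D)=2$. Then $\psi(D)=2$, and \eqref{step} gives $d_3\ge2$, a contradiction.

Since $n_4\ge1$, we have $n_2\le\sigma-1$. So \eqref{P} gives $P_3\ge3P_2-4$ and $P_4\ge7P_2-8$. Thus $P_2\le1$.
\end{proof}

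We now distinguish three cases.

\smallskip
\noindent{\it Case 1: $P_2=0$.}
The possible baskets are listed in \cite[Theorem 3.5]{CC}. Those containing $(1,2)$ and $(1,4)$ are Nos.\ 1, 2, 4, 6, which are the first four baskets in Theorem \ref{main}\,(b), and Nos.\ 18, 21:
\[
\{4\times(1,2),5\times(1,3),(1,4)\},\quad
\{3\times(1,2),(2,5),4\times(1,3),(1,4)\}.
\]
For the last two, $(A^3,P_4,P_6)$ is $(1/12,2,5)$ and $(7/60,2,6)$ respectively. We exclude them.

A torsion class of prime order would satisfy $\sum r\theta_Q(1-\theta_Q)=4$ by \eqref{psi}. This sum is at most $3$, $10/3$, $6/5$ for the orders $2$, $3$, $5$, and it is zero for the other primes. So $\Cl X$ is torsion free, and $\Cl X=\Z A$ by \eqref{sqfree}. Since $d_4<P_4$, the class $4A-D$ is effective. As $P_1=P_2=0$, we must have $D\sim4A$. Then $d_6=P_6-P_2\ge5$, contrary to Corollary \ref{bounds}.

\smallskip
\noindent{\it Case 2: $P_2=1$ and $P_3=0$.}
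Here $n_2=9$, $n_3+n_4=2$ and $A^3=5-\sum b^2/r$. If $n_3=1$, the pairs other than $(1,4)$ have $\sum b=10$ and $\sum r=21$, so $A^3\le5-\frac14-\frac{100}{21}<0$. Hence $n_3=0$ and $\cB=\{9\times(1,2),(1,4),(1,r)\}$. As before, $r\in\{5,6\}$.

\smallskip
\noindent{\it Case 3: $P_2=1$ and $P_3\ge1$.}
By \eqref{P} and the claim, $P_3=1$, $P_4=3$ and $(n_2,n_3,n_4)=(8,2,1)$. Apart from one $(1,4)$ and copies of $(1,2)$, the basket consists either of two pairs $((r_i-1)/2,r_i)$ with odd $r_1\le r_2$, or of one pair $(r/2-1,r)$ with $4\mid r$ and $r\ge8$. Accordingly,
\[
A^3=\frac14-\frac1{4r_1}-\frac1{4r_2}\qquad\text{or}\qquad A^3=\frac14-\frac1r.
\]
The indices in $\cB$ add up to $26$, and \eqref{24} gives $r_1+r_2\le16$ or $r\le12$. For $r=8,12$ we have $r_XA^3=1,2$. In the other case the values of $r_XA^3$ are as follows.
\[
\begin{array}{c|cccccc}
r_1\backslash r_2&3&5&7&9&11&13\\ \hline
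3&1&7&11&5&19&23\\
5&&3&23&31&39&\\
7&&&5&47&&
\end{array}
\]
All these numbers are square-free, so $\alpha\ge2$ by \eqref{sqfree}.

Since $P_4=3$, Corollary \ref{bounds} shows that $4A-2D$ is effective. Hence $2D\sim4A$ and $h^0(D)=h^0(4A-D)=2$. As $P_2=1$, we have $D\not\sim2A$, and so $d_2=1$. Put $e:=h^0(D-A)=h^0(3A-D)$. Then $d_3=1-e$ and $\psi(D)=2-e$. Now \eqref{step} for $m=3$ reads $-e\ge1-e$. So this case does not occur.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $X$ has no $\Q$-smoothing. By Lemma \ref{reduction}, its basket contains $(1,2)$ and $(1,4)$.

Suppose that $X$ has a reduced and irreducible elephant. The divisor $D$ of Theorem \ref{anyrank} is contained in every elephant, so it is the unique elephant. Thus $P_1=1$ and $P_m-P_{m-1}\le1$ for $m=2,3,4$. Proposition \ref{elephant} gives (a).

Suppose that $X$ has Picard number one. By Lemma \ref{reduction}, we may assume that $X$ satisfies $(*)$. Let $D$ be as in Corollary \ref{bounds}. If $D\sim A$, then Proposition \ref{elephant} again gives (a). Otherwise, since $\alpha\ge1$, Propositions \ref{degone} and \ref{degbig} give (b).
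\end{proof}

\begin{thebibliography}{AMPW}

\bibitem[Al]{Al} V. Alexeev, General elephants of $\Q$-Fano 3-folds, Compositio Math. 91 (1994), 91--116.

\bibitem[ABR]{ABR} S. Alt{\i}nok, G. Brown and M. Reid, Fano 3-folds, K3 surfaces and graded rings, Contemp. Math. 314 (2002), 25--53.

\bibitem[AMPW]{AMPW} D. Arapura, K. Matsuki, D. Patel and J. W{\l}odarczyk, A Kawamata--Viehweg type formulation of the logarithmic Akizuki--Nakano vanishing theorem, arXiv:1806.01137.

\bibitem[CC]{CC} J. A. Chen and M. Chen, An optimal boundedness on weak $\Q$-Fano 3-folds, Adv. Math. 219 (2008), 2086--2104.

\bibitem[CJ]{CJ} M. Chen and C. Jiang, On the anti-canonical geometry of $\Q$-Fano threefolds, J. Differential Geom. 104 (2016), 59--109.

\bibitem[DI]{DI} P. Deligne and L. Illusie, Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham, Invent. Math. 89 (1987), 247--270.

\bibitem[Fe]{Fe} R. Fedder, $F$-purity and rational singularity, Trans. Amer. Math. Soc. 278 (1983), 461--480.

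\bibitem[JL]{JL} C. Jiang and H. Liu, An effective upper bound for Fano indices of canonical Fano threefolds, I, arXiv:2505.19541.

\bibitem[Ka]{Ka} Y. Kawamata, Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces, Ann. of Math. 127 (1988), 93--163.

\bibitem[KMMT]{KMMT} J. Koll\'ar, Y. Miyaoka, S. Mori and H. Takagi, Boundedness of canonical $\Q$-Fano 3-folds, Proc. Japan Acad. Ser. A 76 (2000), 73--77.

\bibitem[Mi]{Mi} T. Minagawa, Deformations of $\Q$-Calabi--Yau 3-folds and $\Q$-Fano 3-folds of Fano index 1, J. Math. Sci. Univ. Tokyo 6 (1999), 397--414.

\bibitem[Na]{Na} Y. Namikawa, Smoothing Fano 3-folds, J. Algebraic Geom. 6 (1997), 307--324.

\bibitem[Re]{Re} M. Reid, Young person's guide to canonical singularities, Proc. Sympos. Pure Math. 46 (1987), 345--414.

\bibitem[S1]{S1} T. Sano, On deformations of $\Q$-Fano 3-folds, J. Algebraic Geom. 25 (2016), 141--176.

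\bibitem[S2]{S2} T. Sano, On deformations of $\Q$-Fano threefolds II, J. Reine Angew. Math. 730 (2017), 251--261.

\bibitem[S3]{S3} T. Sano, Deforming elephants of $\Q$-Fano 3-folds, J. London Math. Soc. 95 (2017), 23--51.

\bibitem[ST]{ST} K. Sato and S. Takagi, Weak Akizuki--Nakano vanishing theorem for globally $F$-split 3-folds, arXiv:1912.12074.

\bibitem[Sch]{Sch} M. Schlessinger, Rigidity of quotient singularities, Invent. Math. 14 (1971), 17--26.

\bibitem[Ta]{Ta} H. Takagi, On classification of $\Q$-Fano 3-folds of Gorenstein index 2. II, Nagoya Math. J. 167 (2002), 157--216.

\bibitem[Zd]{Zd} M. Zdanowicz, Liftability of singularities and their Frobenius morphism modulo $p^2$, arXiv:1603.05104.

\end{thebibliography}

\end{document}
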